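# Stability Threshold for Solitons in the Modulational Instability Regime with Fourth- and Higher-order Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a soliton survives on a modulationally unstable continuous wave, for every equation of the focusing nonlinear Schrödinger hierarchy. The answer is read off from one level curve of the linear dispersion relation in the frame of the soliton. If this curve joins the branch point to the real axis, the soliton is nonlinearly asymptotically stable in its own frame, and the radiation decays as $z^{-1/2}$. If it does not, every nonzero localized perturbation, of any size, eventually breaks up the background beside the soliton. The two cases cover all but finitely many velocities. For the anti-dark and W-shaped solitons of the equation with third- and fourth-order effects, we solve the criterion explicitly. Either all of them are stable, or there is a critical energy that separates unstable from stable ones. Stability holds for the family as a whole, since generic small perturbations convert the two profiles into each other periodically.

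## I. Introduction

Modulational instability (MI) amplifies weak modulations of a continuous wave (CW), and it underlies the formation of breathers and rogue waves. For the nonlinear Schrödinger equation (NLSE), a localized perturbation of a CW generates a wedge of oscillations [1]. A breather may cross this wedge or be trapped in it [2]. In norms that see the whole line, the standard breathers are unstable [3].

High-order effects can turn breathers into solitons of fixed shape [4]. Duan *et al.* [5] found that fourth-order effects allow anti-dark (AD) and non-rational W-shaped (WS$_{nr}$) solitons inside the MI regime. They derived a balance between soliton energy and MI gain, and reported stable propagation in simulations. They also noted that linear analysis of the CW does not explain this stability, and asked for a method that does and for an extension to higher orders. The two profiles were later distinguished by a relative phase [6].

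The asymptotic analysis of Ref. [1] has been extended to the Hirota equation [7] and, without discrete spectrum, to a special case of the fourth-order equation [8]. Rational W-shaped Hirota solitons on a modulationally *stable* background were recently shown to be spectrally stable but orbitally unstable [9]. To our knowledge, the stability question of Ref. [5] has remained open.

In this paper we answer it by proving a stability criterion at all orders. The physical idea is the distinction between convective and absolute instability [10], which is also known to stabilize dark solitons in a flow [11]. The stability proof uses nonlinear steepest descent [12], and its closest precedent is the transmission regime of the NLSE in Ref. [2]. The instability proof adapts the global-relation obstruction for half-line problems [13,14]. We apply it along a moving curve on which the field is only assumed to be near a CW.

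Section II gives the criterion. Section III solves it for the AD and WS$_{nr}$ solitons, and Sec. IV summarizes the results. The two general theorems are proved in the Appendices.

## II. The correspondence between modulational instability and soliton stability

The model of Ref. [5] is

$$
i\psi_z+\tfrac12\psi_{tt}+|\psi|^2\psi+i\beta(\psi_{ttt}+6|\psi|^2\psi_t)+\gamma\mathcal L[\psi]=0, \tag{1}
$$

where $\gamma\ne0$ and

$$
\mathcal L[\psi]=\psi_{tttt}+8|\psi|^2\psi_{tt}+6|\psi|^4\psi+4\psi|\psi_t|^2+6\psi_t^2\bar\psi+2\psi^2\bar\psi_{tt}.
$$

It belongs to the focusing NLSE hierarchy [15], whose Lax pairs are

$$
\Phi_t=U\Phi,\quad \Phi_z=V\Phi,\quad U=-i\lambda\sigma_3+Q,\quad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\quad V=(w\mathcal R)_+ . \tag{2}
$$

Here $w(\lambda)$ is a real polynomial of degree $n\ge2$, and $(\cdot)_+$ denotes the polynomial part. The formal series $\mathcal R=-i\sigma_3+O(1/\lambda)$ is fixed by $\mathcal R_t=[U,\mathcal R]$ and $\mathcal R^2=-I$.

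Removing the carrier of a CW only shifts $\lambda$ and adds a constant to $w$. We may therefore take the background to be the stationary solution $q=A>0$, with Lax matrix $U_0$. Then $w=(\mu P)_+$, where $\mu^2=\lambda^2+A^2$ and $P$ is an arbitrary real polynomial of degree $n-1$. On the background, $V=PU_0$.

For Eq. (1), put $\psi=qe^{i(\omega t+kz)}$, with $k$ the wave number of the CW. Then $-2w=k_0(\omega-2\lambda)-k$, where $k_0(\Omega)=-\Omega^2/2+\beta\Omega^3+\gamma\Omega^4$. This gives

$$
P=-8\gamma\lambda^3+16\gamma\varpi\lambda^2+\gamma\,[12(\alpha-\varpi^2)-8A^2]\lambda+P(0), \tag{3}
$$

$$
\varpi=\omega+\frac{\beta}{4\gamma},\qquad \alpha=\frac{\beta^2}{16\gamma^2}+\frac1{12\gamma}+A^2 .
$$

A linear mode of real frequency $\Omega=2\mu$ has gain $G=2|\mathrm{Im}(\mu P)|$. Thus there is MI exactly when the odd part of $P$ is nonzero. For Eq. (3) and $|\Omega|<2A$, the gain is $G=|\gamma\Omega|\sqrt{4A^2-\Omega^2}\,|6(\alpha-\varpi^2)-\Omega^2|$, in agreement with Ref. [5].

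To describe the localized waves, set

$$
\theta=\mu(t+Pz),\qquad \rho=\frac{A}{\lambda+\mu},\qquad N=I-i\rho\sigma_1 .
$$

The matrix $Ne^{-i\theta\sigma_3}$ solves Eq. (2) for $q=A$. Take $\lambda_0\in\mathbb C_+\setminus(0,iA]$ and $y_0\ne0$. Let $\Pi$ be the orthogonal projector onto $\varphi=Ne^{-i\theta\sigma_3}(1,y_0)^T|_{\lambda_0}$. The Darboux transformation gives

$$
q[\lambda_0,y_0]=A+4\,\mathrm{Im}\lambda_0\;\Pi_{12},\qquad D=I-\frac{\lambda_0-\bar\lambda_0}{\lambda-\bar\lambda_0}\,\Pi . \tag{4}
$$

This breather has velocity $v=-\mathrm{Im}(\mu P)/\mathrm{Im}\,\mu$, evaluated at $\lambda_0$. It is a soliton of fixed shape when $P(\lambda_0)+v=0$.

For any real $v$, define

$$
f_v=\mu\,(P+v),\qquad \mathcal Z_v=\{\lambda:\ \mathrm{Im}f_v=0\}=\{\lambda:\ f_v^2\ge0\}. \tag{5}
$$

Since $f_v^2$ is a polynomial, $\mathcal Z_v$ is a finite graph. It contains $\mathbb R$ and $\pm iA$, and by the maximum principle it has no closed loops. We distinguish two kinds of velocity.

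- $v$ is **convective** if $P(iA)+v\neq0$, the real critical points of $f_v$ are simple, and $\mathcal Z_v$ contains an arc $\Gamma$ from $iA$ to a real point $x_0$ with no critical point other than $x_0$.
- $v$ is **absolute** if the component of $\mathcal Z_v$ containing $iA$ does not meet $\mathbb R$.

**Proposition 1.** *In the MI regime, all but finitely many velocities are convective or absolute.*

*Proof.* The critical points are the zeros of $\mathcal Q_v=\lambda(P+v)+\mu^2P'$. Discard those $v$ for which $P(iA)+v=0$ or $\mathcal Q_v$ has a multiple zero. These are finitely many, because a nonzero multiple zero is a critical point of $\mathcal Q_0/\lambda$, and the origin is a multiple zero for at most one $v$.

If no nonreal critical point lies on $\mathcal Z_v$, the edge leaving $iA$ is a smooth arc. It ends on $\mathbb R$ or at infinity, so $v$ is convective or absolute.

The remaining $v$ form a semialgebraic set. If it were infinite, $f_v(\lambda(v))$ would be real along an analytic branch $\lambda(v)$ of nonreal critical points. Its $v$-derivative $\mu(\lambda(v))$ would be real too, so $\lambda(v)$ would sweep an imaginary interval. On that interval $P+\mu^2P'/\lambda=-v$ is real, so its odd part $(\mu/\lambda)(\mu P_{\rm odd})'$ vanishes. This forces $P_{\rm odd}=0$, contrary to MI. ∎

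We now perturb $q_s=q[\lambda_0,y_0]$ by taking $q(t,0)=q_s(t,0)+u(t)$. Call $u$ *localized* if it is smooth and it and all its derivatives decay faster than every exponential. Gaussian and smooth compactly supported perturbations are examples. Put

$$
\|u\|=\sum_{j=0}^{n+2}\int e^{\nu|t|}|u^{(j)}(t)|\,dt . \tag{6}
$$

Throughout, $q$ is the global smooth solution given by Lemma 1 of Appendix A.

**Theorem 1.** *Let the velocity $v$ of $q_s$ be convective, let $\lambda_0\notin\Gamma$, and fix $L>0$. There are $\nu,\kappa,\epsilon_0,C>0$ with the following property. For every localized $u$ with $\|u\|\le\epsilon_0$ there are $\lambda_*$ and, for each $|\xi-v|\le\kappa$, constants $y_*$ and $\chi\in\mathbb R$, such that*

$$
|\lambda_*-\lambda_0|+|y_*-y_0|+|\chi|\le C\|u\|,
$$

$$
\sum_{j=0}^n\Big|\partial_t^j\big(q-e^{i\chi}q[\lambda_*,y_*]\big)\Big|\le\frac{C\|u\|}{\sqrt{1+z}}\qquad(z\ge0,\ |t-\xi z|\le L). \tag{7}
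$$

In particular, $\xi$ may be the velocity $v_*$ of $q[\lambda_*,y_*]$. For a soliton the condition $\lambda_0\notin\Gamma$ is automatic, because $f_v(\lambda_0)=0$ while $f_v^2$ increases strictly along $\Gamma$.

**Theorem 2.** *Let $v$ be absolute. There is $\eta>0$, depending only on $A$, $P$ and $v$, with the following property. For every $q_s$, every localized $u\ne0$, and every $C^1$ curve $t=\tau(z)$ with $|\tau'-v|\le\eta$, one has*

$$
\Big(\big||q|-A\big|+\sum_{j=1}^n|\partial_t^jq|\Big)(\tau(z),z)>\eta \tag{8}
$$

*for arbitrarily large $z$.*

At a large fixed distance from its center, every breather with eigenvalue near $\lambda_0$ makes the left side of Eq. (8) smaller than $\eta/2$. Suppose $q_s$ has an absolute velocity, and apply Theorem 2 to a curve at that distance from the pulse. It follows that $q$ cannot stay close to such breathers on a wide window moving with velocity near $v$, however their phases are adjusted. The size $\eta$ of the departure does not depend on $u$.

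## III. Anti-dark soliton and W-shaped soliton in the MI regime

Return to Eq. (1), and take $\lambda_0=ib$ with $b>A$. Put $\delta=2\sqrt{b^2-A^2}$. By Eq. (3), $P(ib)$ is real exactly under the condition of Ref. [5],

$$
\varpi^2=\alpha+\frac{\delta^2}{6}=\alpha+\frac{\mathcal E^2}{24}, \tag{9}
$$

where $\mathcal E=\int(|q|^2-A^2)dt=2\delta$ is the soliton energy. In that case

$$
P+v=-8\gamma(\lambda^2+b^2)(\lambda-2\varpi),
$$

and Eq. (4) becomes

$$
q_s=-A+\frac{\delta\,(\delta\cos\vartheta-2ib\sin\vartheta)}{2b\cosh[\delta(t-vz)-\ln|y_0|]-2A\cos\vartheta},\qquad \vartheta=\arg y_0 . \tag{10}
$$

The WS$_{nr}$ soliton has $\vartheta=0$, and the AD soliton has $\vartheta=\pi$. Define

$$
\varpi_c(b)=\frac12\min_{x>0}r(x),\qquad r(x)=\frac{4x^4+(2b^2+3A^2)x^2+A^2b^2}{x\,(3x^2+b^2+2A^2)} . \tag{11}
$$

**Theorem 3.** *The velocity of the soliton (10) is convective if $|\varpi|>\varpi_c(b)$ and absolute if $|\varpi|<\varpi_c(b)$. Moreover, $2A/3<\varpi_c<\sqrt2A$, and the following alternative holds.*

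1. *If $\alpha\ge4A^2/9$, Theorem 1 applies to every soliton (10).*
2. *If $\alpha<4A^2/9$, there is a critical energy $\mathcal E_c$ such that Theorem 1 applies for $\mathcal E>\mathcal E_c$ and Theorem 2 applies for $\mathcal E<\mathcal E_c$. It satisfies $24(4A^2/9-\alpha)<\mathcal E_c^2<24(2A^2-\alpha)$.*

*Proof.* By the reflection $\lambda\to-\bar\lambda$ we may take

$$
f_v^2\propto(\lambda^2+A^2)(\lambda^2+b^2)^2(\lambda+c)^2,\qquad c=2|\varpi| .
$$

The critical points of $f_v$ solve

$$
4\lambda^4+3c\lambda^3+(2b^2+3A^2)\lambda^2+c(b^2+2A^2)\lambda+A^2b^2=0 . \tag{12}
$$

The real ones are $\lambda=-x$ with $x>0$ and $r(x)=c$. With $X=x^2$, the sign of $r'$ is that of

$$
12X^3+(6b^2+15A^2)X^2+(2b^4-2A^2b^2+6A^4)X-A^2b^2(b^2+2A^2). \tag{13}
$$

This cubic has exactly one positive zero, and that zero is simple. Hence $r$ has a single critical point $x_m$, a nondegenerate minimum.

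*The case $c<2\varpi_c$.* There is no real critical point, so no edge of $\mathcal Z_v$ leaves the real axis. Thus $v$ is absolute.

*The case $c>2\varpi_c$.* There are two simple real critical points and one simple critical point in $\mathbb C_+$. Since $r(x)>x$, the real ones lie in $(-c,0)$. The right one, $x_0$, is a local minimum of $f_v^2$ on $\mathbb R$. So $f_v^2$ decreases along the edge that leaves $x_0$ into the second quadrant.

In that quadrant put

$$
\Theta=\arg(\lambda^2+A^2)+2\arg(\lambda^2+b^2)+2\arg(\lambda+c),
$$

with the first two arguments in $(-\pi,0)$ and the last in $(0,\pi)$. Our edge has $\Theta=0$. On $\lambda=iy$, let $\phi=\arctan(y/c)$. Then $\Theta$ equals $2\phi$, $2\phi-\pi$ or $2\phi-3\pi$, according as $y<A$, $A<y<b$ or $y>b$. None of these values is zero, and $\Theta$ is bounded away from zero near $ib$.

Follow $\mathcal Z_v$ from $x_0$ in the direction of decreasing $f_v^2$. The path stays bounded. It can reach the positive imaginary axis only at $iA$, and it cannot return to $\mathbb R$ because there are no loops. It must end at a zero of $f_v^2$, so it ends at $iA$.

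If the path met the nonreal critical point, two descending edges would continue from there. Both would end at $iA$ by the same argument, which would close a loop. Thus $v$ is convective.

*Dependence on the energy.* Direct differentiation gives

$$
0<\frac{\partial r}{\partial(b^2)}=\frac{2(x^2+A^2)^2}{x(3x^2+b^2+2A^2)^2}\le\frac2{9x}.
$$

At $b=A$ we have $r=(4x^2+A^2)/(3x)$, and as $b\to\infty$ we have $r\to(2x^2+A^2)/x$. Hence $2A/3<\varpi_c<\sqrt2A$.

At $X=A^2/4$, the cubic (13) equals $-A^2(b^2-A^2)(4b^2+21A^2)/8<0$, so $x_m>A/2$. Therefore

$$
\frac{d\varpi_c^2}{d(b^2)}=\varpi_c\frac{\partial r}{\partial(b^2)}\Big|_{x_m}<\frac{4\sqrt2}{9}<\frac23 .
$$

It follows that $\alpha_c(b)=\varpi_c^2-\frac23(b^2-A^2)$ decreases strictly from $4A^2/9$ to $-\infty$. By Eq. (9), $|\varpi|>\varpi_c$ is equivalent to $\alpha>\alpha_c(b)$. This proves both alternatives, and the bounds on $\mathcal E_c$ follow from those on $\varpi_c$. ∎

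Ref. [5] suggested that the energy of a soliton can inhibit MI. Theorem 3 gives this a precise meaning: above $\mathcal E_c$, the soliton escapes from the region into which MI spreads. Table I applies the theorem to the two parameter sets of that work.

**Table I.** The parameter sets of Ref. [5], both with $A=1$.

| Figures of Ref. [5] | Parameters | $\alpha$ | Result |
|---|---|---|---|
| 1, 2, 5 | $\beta=\frac16$, $\gamma=-\frac{5+\sqrt{15}}{48}$ | $\frac35$ | stable at every energy |
| 3, 4 | $\beta=\frac1{12}$, $\gamma=-\frac1{36}$, $\omega=0$, $b=2$ | $-\frac{23}{16}$ | unstable |

In the second row $c=3/2$. At $\lambda=-x$, the quartic (12) equals

$$
x^2\left(4x^2-\tfrac92x+2\right)+(9x^2-9x+4)>0,
$$

so there is no real critical point. Theorem 2 then applies to the Gaussian perturbation simulated in Ref. [5]. The robustness observed there can last only over a finite distance.

In the stable regime, the individual profiles are still not preserved.

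**Proposition 2.** *Let $|\varpi|>\varpi_c$ and $u=\epsilon u_1$, where $u_1$ is localized and lies outside a certain real hyperplane. For small $\epsilon>0$, the solution on $|t-v_*z|\le L$ stays within $O(\epsilon)$ of the profile (10) with $v$ replaced by $v_*$ and $\vartheta$ replaced by $\vartheta+\sigma z$. Here $0\ne\sigma=O(\epsilon)$.*

*Proof.* By Eq. (B5), the first-order shift of $\lambda_*$ is a real-linear functional of $u_1$ that maps onto $\mathbb C$. Since $P'(ib)\ne0$, we get $\mathrm{Im}P(\lambda_*)\ne0$ for $u_1$ outside a hyperplane and small $\epsilon$. Then $\sigma=2f_{v_*}(\lambda_*)$ is real, nonzero and $O(\epsilon)$. Along $t=v_*z+x$, the solution (4) depends on $z$ only through $y_*e^{i\sigma z}$. The claim follows from Eq. (7) and the smooth dependence of Eq. (4) on its parameters. ∎

Thus a generically perturbed AD soliton becomes W-shaped after a distance $\pi/|\sigma|$, and then returns.

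## IV. Conclusion and Discussion

At every order of the NLSE hierarchy, the stability of a soliton in the MI regime is decided by whether $\mathcal Z_v$ connects the branch point to the real axis. For the fourth-order equation this gives the threshold (11) and a critical energy. It confirms the stability claimed in Ref. [5] in one parameter range and disproves it in the other.

The stability is local to the soliton. Theorem 2 shows that the CW is still lost along every absolute ray. We have not treated the finitely many exceptional velocities, the equality $|\varpi|=\varpi_c$, or noise spread over the whole line. Nor have we identified the state that replaces an unstable soliton. The trapping scenario of Ref. [2] is a natural candidate.

## Appendix A: Scattering data

Let $K=DNe^{-i\theta\sigma_3}$, which solves Eq. (2) for $q_s$. We take $\mu\sim\lambda$ at infinity, with a bounded cut symmetric about $\mathbb R$. Superscripts denote columns. We have

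$$
\det K=(1+\rho^2)\frac{\lambda-\lambda_0}{\lambda-\bar\lambda_0},\qquad K^{(1)}+y_0K^{(2)}=0\ \text{ at }\lambda_0 .
$$

For real $\lambda$, the matrix $(1+\rho^2)^{-1/2}K$ is unitary.

The fundamental matrix $\Phi_s=K(t,0)K(0,0)^{-1}$ is entire in $\lambda$ and grows at most exponentially in $t$. Since $u$ is localized, the perturbed $t$-equation at $z=0$ has entire solutions $\Psi_\pm$ with $\Phi_s^{-1}\Psi_\pm\to I$ as $t\to\pm\infty$. They have determinant one and are unitary for real $\lambda$. Continue them to $z>0$ by Eq. (2), and define

$$
\Psi_-=\Psi_+T(\lambda),\qquad J_\pm=\Psi_\pm K(0,0),\qquad J_-=J_+S(\lambda),\qquad a=S_{11}.
$$

Then $S_{12}(\lambda)=-\overline{S_{21}(\bar\lambda)}$, and $|a|^2+|S_{21}|^2=1$ on $\mathbb R$.

At $z=0$ write $J_-^{(1)}=e^{-i\mu t}DNg$, and let $H=(DN)^{-1}(Q-Q_s)DN$. Then

$$
g_1=1+\int_{-\infty}^t(Hg)_1\,ds,\qquad g_2=\int_0^\infty e^{2i\mu s}(Hg)_2(t-s)\,ds,
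$$

$$
a=g_1(+\infty),\qquad S_{21}=\int e^{-2i\mu t}(Hg)_2\,dt . \tag{A1}
$$

Fix a large $R$, then a large $\nu$, and let $\epsilon=\|u\|$ be small. The following estimates hold:

$$
\begin{aligned}
&\Psi_\pm(0,0),\ T=I+O(\epsilon) &&(|\lambda|\le R),\\
&a=1+O(\epsilon) &&(|\lambda|\ge R,\ \mathrm{Im}\lambda\ge0),\\
&S_{12},\ S_{21}=O(\epsilon|\lambda|^{-n-2}) &&(|\lambda|\ge R,\ |\mathrm{Im}\lambda|\le1).
\end{aligned} \tag{A2}
$$

The first two follow from Gronwall's inequality. For the third, differentiate the equations for $g$ to bound its $t$-derivatives uniformly in $\lambda$. Then integrate by parts $n+2$ times in $S_{21}$. For any localized $u$, the same argument shows that $a=1+O(1/\lambda)$, that $S_{21}$ decays rapidly on $\mathbb R$, and that Eq. (A3) below holds at $z=0$.

**Lemma 1.** *For every localized $u$ there is exactly one global smooth solution $q$ such that, at each $(t,z)$,*

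$$
\big(J_-^{(1)},J_+^{(2)}\big)e^{i\theta\sigma_3}=I+O(1/\lambda)\qquad(\lambda\to\infty,\ \mathrm{Im}\lambda\ge0). \tag{A3}
$$

*Any smooth solution with the same initial data that approaches its boundary values integrably, together with its $t$-derivatives and locally uniformly in $z$, coincides with it.*

*Proof.* We follow the robust transform of Bilman and Miller [16]. Choose $R_0$ beyond the cut, $\lambda_0$, and the zeros of $a$ in $\overline{\mathbb C_+}$. At $z=0$ put $Y=\Psi_+$ for $|\lambda|<R_0$. For $|\lambda|>R_0$ put

$$
Y=\big(J_-^{(1)}/a,\ J_+^{(2)}\big)(\det K)^{-1/2}\ \text{ in }\mathbb C_+,\qquad Y(\lambda)=[Y(\bar\lambda)^\dagger]^{-1}\ \text{ in }\mathbb C_- .
$$

The jumps of $Y$ do not depend on $t$. Keep the same jumps for all $z$, and require $Ye^{i(\lambda t+wz)\sigma_3}\to I$ at infinity.

The resulting Riemann–Hilbert problem has a smooth jump $\mathcal G$ of determinant one. It is compatible at the crossings and tends rapidly to $I$. It satisfies $\mathcal G(\bar\lambda)^\dagger=\mathcal G(\lambda)$ off $\mathbb R$ and is positive definite on $\mathbb R$. Under these conditions Zhou's vanishing lemma [17] gives a unique solution, which is smooth in $(t,z)$.

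By Liouville's theorem, $Y_tY^{-1}$ and $Y_zY^{-1}$ are polynomials of the form (2). This yields $q$. Equation (A3) follows because $\theta-\lambda t-wz=O(1/\lambda)$.

If two solutions satisfy Eq. (A3), then $\Psi_+\tilde\Psi_+^{-1}$ is entire and tends to $I$, so they agree. Finally, consider a solution that approaches its boundary values integrably. Since $V\to PU$ at $t=\pm\infty$, the columns in Eq. (A3) are its recessive Jost solutions at every $z$. Their usual large-$\lambda$ asymptotics is Eq. (A3). ∎

## Appendix B: Proof of Theorem 1

**1. The contour.** Place the cut of $\mu$ on $\Gamma\cup\bar\Gamma$. Across $\Gamma$, the analytic continuation of $\mathrm{Im}f_v$ changes sign, and so does the branch of $\mu$. Hence $\mathrm{Im}f_v$ has the same sign on both banks. The reflection $t\to-t$ replaces $P(\lambda)+v$ by $-P(-\lambda)-v$ and reverses this sign, so we may assume it is positive. Then $f_v'>0$ on both sides of $x_0$.

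Let $x_j$, $j\ge1$, be the other real critical points, and let $\mathcal I=\{f_v'<0\}\subset\mathbb R$. The $x_j$ are simple, so they and the intervals of $\mathcal I$ move smoothly when $v$ is replaced by a nearby $\xi$. The cut is kept fixed.

Draw a curve $\Sigma$ from $-\infty$ to $+\infty$ just above $\mathbb R\cup\Gamma$. It touches $\mathbb R$ only at the $x_j$, at angle $\pi/4$. It keeps a positive distance from $\Gamma$, is horizontal far out, and passes below a fixed small disc about $\lambda_0$.

Let $\Omega_0$ be the region above $\Sigma$. Below $\Sigma$, let $\Omega_-$ consist of the lenses over $\mathcal I$ and $\Omega_+$ of the remaining lenses, one of which contains $\Gamma$. For $\xi$ near $v$,

$$
\pm\,\mathrm{Im}f_\xi\ge c_1\min\{1,\ \mathrm{dist}(\lambda,\{x_j\})^2\}\quad\text{on }\Sigma\cap\partial\Omega_\pm , \tag{B1}
$$

with $c_1>0$. Choose $R$ in Eq. (A2) beyond the bounded part of this construction.

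**2. The new eigenvalue.** In the disc, $W=\det(J_-^{(1)},J_+^{(2)})=a\det K$ is analytic and equals $\det K+O(\epsilon)$. So it has exactly one zero $\lambda_*=\lambda_0+O(\epsilon)$, which is simple. At that point $J_-^{(1)}=-\hat yJ_+^{(2)}$, with $\hat y=y_0+O(\epsilon)$. Elsewhere in $\overline{\Omega_0\cup\Omega_-}$ we have $a=1+O(\epsilon)$.

Let $\zeta_0$ and $\zeta_*$ be the values of $\lambda+\mu$ at $\lambda_0$ and $\lambda_*$. Define

$$
d(\zeta)=\frac{(\zeta-\zeta_*)(\zeta-\bar\zeta_0)}{(\zeta-\bar\zeta_*)(\zeta-\zeta_0)},\qquad h(\lambda)=\frac1{2\pi i}\int_{\mathcal I}\frac{\ln|a(s)|^2\,ds}{\mu(s)(s-\lambda)},
$$

$$
\Delta=\mathrm{diag}(d_1,d_2),\qquad d_1=d(\lambda+\mu)e^{\mu h},\qquad d_2=d(\lambda-\mu)e^{-\mu h}.
$$

This matrix has four properties.

(i) The sign change $\mu\to-\mu$ interchanges $d_1$ and $d_2$. Since $N\sigma_3N^{-1}=iU_0/\mu$, the matrix $N\Delta N^{-1}$ is even in $\mu$. It is therefore analytic across the cut, including its endpoints.

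(ii) On $\mathbb R\setminus\mathcal I$, $|d_1|=|d_2|=1$. On the upper side of $\mathcal I$, $|d_1|=1/|d_2|=|a|$.

(iii) $\Delta^{\pm1}$ is uniformly bounded in $\mathbb C_+$ outside the disc. To see this, write $\mu(\lambda)=\mu(s)+[\mu(\lambda)-\mu(s)]$ in the integral for $\mu h$. The first part contributes a Poisson integral of $\ln|a|$ to $\mathrm{Re}(\mu h)$. The second contains the bounded quotient $[\mu(\lambda)-\mu(s)]/(s-\lambda)$. Both are $O(\epsilon^2)$, because $\ln|a|^2=\ln(1-|S_{21}|^2)$. Also, $\Delta$ tends along the imaginary axis to a unitary matrix $\Delta_\infty=I+O(\epsilon)$.

(iv) In the disc, $d_2$ and $d_1/a=d_1\det K/W$ are analytic. By the maximum principle they equal $1+O(\epsilon)$.

Set $y_*=\hat y\,d_1/(ad_2)|_{\lambda_*}=y_0+O(\epsilon)$. Let $D_*$ and $K_*$ belong to $q_*=q[\lambda_*,y_*]$.

**3. Comparison with $q_*$.** Define

$$
E=\begin{cases}
\big(J_-^{(1)}/a,\ J_+^{(2)}\big)\,\Delta K_*^{-1}&\text{in }\Omega_0,\\
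J_+\,\Delta K_*^{-1}&\text{in }\Omega_+,\\
J_-\,a^{-\sigma_3}\Delta K_*^{-1}&\text{in }\Omega_- .
\end{cases} \tag{B2}
$$

The residue of $K_*^{-1}$ at $\lambda_*$ has range spanned by $(1,y_*)^T$. By the choice of $y_*$, the preceding factors annihilate this vector. So $E$ is analytic in $\Omega_0$.

In $\Omega_+$ we can write

$$
E=\Psi_+D(0,0)\,(N\Delta N^{-1})\,e^{-(t+Pz)U_0}D_*^{-1},
$$

which is analytic across $\Gamma$ by (i).

The identity $(\lambda+\mu-\zeta_0)(\lambda-\mu-\zeta_0)=2\zeta_0(\lambda_0-\lambda)$ shows that $\det E$ is a nonzero constant. By (ii), $E$ is unitary on $\mathbb R$. Hence $E(\lambda)=[E(\bar\lambda)^\dagger]^{-1}$ continues it across $\mathbb R$ without a jump. By Eq. (A3) and (iii), $E$ is bounded and tends to $\Delta_\infty$ along the imaginary axis.

The only jumps are thus on $\Sigma\cup\bar\Sigma$. The relation $J_-=J_+S$ gives $E_{\rm above}=E_{\rm below}(I+\Lambda)$ on $\Sigma$, where

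$$
\Lambda=D_*N\begin{pmatrix}0&0\\ \frac{S_{21}d_1}{a\,d_2}e^{2i\theta}&0\end{pmatrix}(D_*N)^{-1}\quad\text{on }\partial\Omega_+,
$$

$$
\Lambda=D_*N\begin{pmatrix}0&-\frac{aS_{12}d_2}{d_1}e^{-2i\theta}\\0&0\end{pmatrix}(D_*N)^{-1}\quad\text{on }\partial\Omega_- . \tag{B3}
$$

The jump on $\bar\Sigma$ follows by reflection.

**4. The estimate.** On $\Sigma$, the matrices $(D_*N)^{\pm1}$ and their $t$-derivatives are bounded uniformly in $(t,z)$, and $\mathrm{Im}\,\mu$ is bounded. Also $\theta=zf_\xi+\mu(t-\xi z)$. For $|t-\xi z|\le L$ and $j\le n$, Eqs. (A2) and (B1) therefore give

$$
\|\partial_t^j\Lambda\|_{L^p}\le C\epsilon(1+z)^{-1/(2p)},\qquad p=1,2,\infty . \tag{B4}
$$

The Cauchy operator $\mathcal C_-$ is bounded on $L^2(\Sigma\cup\bar\Sigma)$, uniformly in $\xi$. For small $\epsilon$, the equation $M=I+\mathcal C_-(M\Lambda)$ for $M=\Delta_\infty^{-1}E_{\rm below}$ is solved by a Neumann series. Differentiating it in $t$ gives $\|\partial_t^j(M-I)\|_2\le C\epsilon(1+z)^{-1/4}$. Hence

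$$
E=\Delta_\infty\big(I+E_1/\lambda+\cdots\big),\qquad E_1=-\frac1{2\pi i}\int M\Lambda\,d\lambda,\qquad |\partial_t^jE_1|\le\frac{C\epsilon}{\sqrt{1+z}} .
$$

Finally, $E_t=UE-EU_*$. The term of order $\lambda^0$ gives

$$
q=e^{i\chi}\big[q_*+2i(E_1)_{12}\big],\qquad e^{i\chi}=(\Delta_\infty)_{11}/(\Delta_\infty)_{22}.
$$

This proves Eq. (7). ∎

For Proposition 2, let $(k_1,k_2)^T=K^{(2)}(\lambda_0;t,0)$. The first iterate in Eq. (A1) gives

$$
\lambda_*-\lambda_0=\frac{y_0}{(\det K)'(\lambda_0)}\int\big(uk_2^2+\bar uk_1^2\big)dt+O(\epsilon^2). \tag{B5}
$$

This real-linear functional maps onto $\mathbb C$ unless $|k_1|\equiv|k_2|$. The vector $(k_1,k_2)^T$ is orthogonal to $\varphi$, whose direction tends to a column of $N(\lambda_0)$ as $t\to+\infty$. Since $|\rho(ib)|\ne1$, the exceptional case does not occur.

## Appendix C: Proof of Theorem 2

**1. A region that joins the two sheets.** Off $\mathcal Z_v$, let $F$ be the square root of $f_v^2$ with $\mathrm{Im}F>0$. Put $m=F/(P+v)$, so that $m^2=\lambda^2+A^2$.

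The unbounded edges of $\mathcal Z_v$ have directions $j\pi/n$. They divide the far part of $\mathbb C_+$ into sectors $\mathcal S_0,\dots,\mathcal S_{n-1}$, in which $m=\mu$ and $m=-\mu$ alternately.

Let $\mathcal T\subset\mathbb C_+$ be the component of $\mathcal Z_v$ containing $iA$. Its only vertex of odd degree is $iA$. It therefore has an odd number $l$ of unbounded edges, with indices $j_1<\dots<j_l$.

The boundary of a thin neighborhood of $\mathcal T$ consists of $l$ curves that avoid $\mathcal Z_v$. They join $\mathcal S_{j_i}$ to $\mathcal S_{j_{i+1}-1}$ for $i<l$, and $\mathcal S_{j_l}$ to $\mathcal S_{j_1-1}$. Suppose each curve joined sectors of equal parity. Then every $j_{i+1}-j_i$ would be odd, and so would $j_l-j_1$. This is impossible, because $l-1$ is even.

So one component of $\mathbb C_+\setminus\mathcal Z_v$ contains a sector with $m=\mu$ and a sector with $m=-\mu$. In each of the two, take a straight sector $\mathcal O_\pm$ of full opening $\pi/n$, translated far along its bisector. At distance $d$ from the edges of the untranslated sector, $|\mathrm{Im}\lambda^n|\ge(2n/\pi)d|\lambda|^{n-1}$. Joining $\mathcal O_+$ to $\mathcal O_-$ by a thin neighborhood of a compact path, we obtain a connected region $\mathcal O$ on which

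$$
\mathrm{Im}F\ge c_2(1+|\lambda|)^{n-1},\qquad |\lambda-iA|\ge c_2>0 . \tag{C1}
$$

On the two bisectors, $\mathrm{Im}F\ge c_2|\lambda|^n$.

**2. A decaying solution along the curve.** Suppose Eq. (8) fails for all $z\ge z_0$. On the curve write $q=|q|e^{i\chi(z)}$. The equation expresses $q_z$ as a polynomial in $q$, $\bar q$ and their first $n$ derivatives, and this polynomial vanishes on constants of modulus $A$. Hence $\chi'=O(\eta)$. After the gauge $e^{-i\chi\sigma_3/2}$, Eq. (2) along the curve reads

$$
\frac{d\Phi}{dz}=\Big[(P+v)U_0+O\big(\eta(1+|\lambda|)^{n-1}\big)\Big]\Phi .
$$

The leading matrix has eigenvalues $\pm iF$ and eigenvectors $e_\pm=(A,i(\lambda\pm m))^T$. The angle between these vectors is bounded below on $\mathcal O$.

By Eq. (C1), we can fix $\eta$ so small that the exponential dichotomy persists [18] for all $\lambda\in\mathcal O$. This choice depends only on $A$, $P$ and $v$. There is then a decaying solution $s(\lambda;z)$ with $s(z_0)-e_+$ parallel to $e_-$. It is obtained by a contraction, so it is analytic in $\lambda$. It satisfies $0<|s|\le C(1+|\lambda|)$ for $z\ge z_0$. We undo the unitary gauge and keep the name $s$.

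**3. The global relation.** Put $e=D(0,0)e_+$ and $j_\pm=\Psi_\pm e$. The Wronskians $W_\pm=\det(j_\pm,s)$ are analytic on $\mathcal O$ and independent of $z$.

In $\mathcal O_+$, $j_+=i(\lambda+\mu)J_+^{(2)}$. In $\mathcal O_-$, $j_-=AJ_-^{(1)}$. Evaluate $W_\pm$ at any $z_1\ge z_0$ and use Eq. (A3). This gives

$$
|W_\pm|\le C(z_1)\,|\lambda|^2\exp\big[-z_1\mathrm{Im}F+C(z_1)\,\mathrm{Im}\lambda\big]\quad\text{in }\mathcal O_\pm . \tag{C2}
$$

Taking $z_1=z_0$ shows that $\lambda^{-2}e^{iC\lambda}W_\pm$ is bounded in $\mathcal O_\pm$. Map that sector onto the half-plane $\mathrm{Re}\,\varsigma>0$ by an $n$th power. Since $z_1$ is arbitrary, we obtain a bounded analytic function $\mathcal F(\varsigma)$ that decays faster than every exponential on the positive axis.

Apply the Phragmén–Lindelöf theorem to $e^{k\varsigma}\mathcal F$, first in the two quadrants and then in the half-plane. It gives $|e^{k\varsigma}\mathcal F|\le\sup|\mathcal F|$ for every $k>0$, so $\mathcal F=0$. Thus both $W_+$ and $W_-$ vanish on the connected set $\mathcal O$.

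It follows that $j_+$ and $j_-$ are parallel, that is, $\det(e,Te)=0$. This identity has the form $g_0(\lambda)+m\,g_1(\lambda)=0$, with $g_0,g_1$ meromorphic in $\mathbb C$. Since $m$ is not meromorphic in $\mathbb C$, both coefficients vanish, and the identity holds for $-m$ as well. Both columns of $K(0,0)$ are therefore eigenvectors of $T$, and $S$ is diagonal.

**4. A localized perturbation without reflection is zero.** At $z=0$ define the entire function

$$
B=(\lambda-\lambda_0)(\lambda-\bar\lambda_0)\,\Psi_+D(0,0)U_0D(0,0)^{-1}\Psi_+^{-1}
=-i\mu(\lambda-\lambda_0)(\lambda-\bar\lambda_0)\,J_+\sigma_3J_+^{-1}.
$$

Since $S$ is diagonal, Eq. (A3) gives $B=-i\sigma_3\lambda^3+O(\lambda^2)$ in the upper half-plane. The symmetry $B(\bar\lambda)^\dagger=-B(\lambda)$ gives the same in the lower half-plane. So $B$ is a cubic polynomial in $\lambda$.

The $\lambda^3$ term of $B_t=[U,B]$ identifies $Q$ with the off-diagonal part of the $\lambda^2$ coefficient of $B$. The remaining terms form an autonomous polynomial system of ordinary differential equations for the coefficients.

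The unperturbed matrix $B_s=(\lambda-\lambda_0)(\lambda-\bar\lambda_0)DU_0D^{-1}$ is a bounded solution of the same system. As $t\to+\infty$, $\Psi_+-\Phi_s$ decays faster than every exponential, and hence so does $B-B_s$. Gronwall's inequality, applied backward from $+\infty$, gives $B=B_s$. Thus $u=0$, a contradiction. ∎
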